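\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\title[A short construction of collapsing rings]{A short construction of collapsing ring blow up solutions to the mass supercritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merle, Rapha\"el and Szeftel proved that the equation $i\pa_tu+\Delta u+|u|^{p-1}u=0$ has radial solutions which blow up on a collapsing ring, for all $N\geq 2$ and $1+\frac4N<p<\min\{\frac{N+2}{N-2},5\}$, and that these solutions saturate a universal bound on the blow up rate. We give a short proof of both statements in the whole range. The approximate solution is built by prescribing its mass and energy to all orders, which makes every solvability condition automatic. The proof uses no modulation theory, and the geometrical parameters are given by quadratures.
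\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This paper deals with radial solutions of the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\pa_tu+\Delta u+f(u)=0,\qquad f(u)=|u|^{p-1}u,\qquad x\in\R^N,
\end{equation}
under the standing assumptions
\begin{equation}\label{range}
N\geq2,\qquad 0<s_c=\frac N2-\frac2{p-1}<1,\qquad 1<p<5.
\end{equation}
We use the classical Cauchy theory, see \cite{GV}, \cite{K} and \cite[Chapters 4 and 5]{C}. Each datum in $H^1$ generates a maximal solution $u\in\mathcal C(I,H^1)$, which continues as long as its $H^1$ norm stays bounded. Uniqueness holds in the larger class $L^\infty_tH^1\cap W^{1,\infty}_tH^{-1}$. If the datum is in $H^2$, then $u\in\mathcal C(I,H^2)\cap\mathcal C^1(I,L^2)$. The flow preserves radial symmetry, as well as the mass and the energy
$$M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\int F(u),\qquad F(u)=\frac{|u|^{p+1}}{p+1}.$$

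\subsection{Earlier work on ring blow up}

A ring solution concentrates in a layer of width $\lambda(t)$ around a sphere of radius $R(t)\gg\lambda(t)$. Across the layer it resembles the one dimensional ground state
$$Q(y)=\left(\frac{p+1}{2\cosh^2(\frac{p-1}2y)}\right)^{\frac1{p-1}},\qquad Q''-Q+Q^p=0.$$
For $p=5$ the radius can have a positive limit. Such standing rings were constructed in \cite{R}, \cite{RS1}; see \cite{Z} for a recent result with several rings and a cubic-quintic nonlinearity.

For $p<5$ the sphere collapses to the origin. This was predicted for $N=p=3$ by Degtyarev, Zakharov and Rudakov \cite{DZR} and by Holmer and Roudenko \cite{HR}, who checked its consistency with the conservation laws. The general prediction is due to Fibich, Gavish and Wang \cite{FGW}. It involves the two numbers
\begin{equation}\label{ab}
\alpha=\frac{5-p}{(p-1)(N-1)}\in(0,1),\qquad \beta=\sqrt{\frac{5-p}{p+3}}\in(0,1).
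\end{equation}
We know of two rigorous constructions, obtained independently. Merle, Rapha\"el and Szeftel \cite{MRS} cover the whole range \eqref{range}, and Holmer, Perelman and Roudenko \cite{HPR} treat $N=p=3$.

\subsection{Statement of the result}

We give new proofs of the two theorems of \cite{MRS}. The first one bounds the rate of any radial blow up.

\begin{Thm}[Upper bound on the blow up rate]\label{thm1}
Assume \eqref{range}. If a radial solution $u\in\mathcal C([0,T),H^1)$ of \eqref{nls} blows up at $T<+\infty$, then for $0\le t<T$,
$$\int_t^T(T-\tau)\|\nabla u(\tau)\|_{L^2}^2\,d\tau\leq C(u(0))\,(T-t)^{\frac{2\alpha}{1+\alpha}}.$$
\end{Thm}

The second one is the main result, and shows that this bound is attained. The sign $\sim$ means that the ratio of the two sides tends to $1$.

\begin{Thm}[Existence of collapsing rings]\label{thm2}
Assume \eqref{range}. There are $t_0<0$, a radial solution $u\in\mathcal C([t_0,0),H^1)$ of \eqref{nls} and parameters $R(t)>0$, $\lambda(t)>0$, $\gamma(t)\in\R$ such that, as $t\uparrow0$,
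\begin{equation}\label{conv}
u(t,r)-\frac{e^{i\gamma(t)}}{\lambda(t)^{\frac2{p-1}}}\big[Qe^{-i\beta y}\big]\left(\frac{r-R(t)}{\lambda(t)}\right)\to0\quad\text{in }L^2(\R^N).
\end{equation}
With $\kappa=2\beta(1+\alpha)/\alpha$, the parameters satisfy
\begin{equation}\label{laws}
R\sim|\kappa t|^{\frac\alpha{1+\alpha}},\qquad \lambda\sim|\kappa t|^{\frac1{1+\alpha}},\qquad \gamma\sim\frac{\alpha(1+\beta^2)}{2\beta(1-\alpha)}\,|\kappa t|^{-\frac{1-\alpha}{1+\alpha}}.
\end{equation}
The solution blows up at $t=0$, and for some constant $C(N,p)>0$,
\begin{equation}\label{speed}
\|\nabla u(t)\|_{L^2}\sim C(N,p)\,|t|^{-\frac1{1+\alpha}}.
\end{equation}
\end{Thm}

\noindent{\it Comments on the proof.}

\medskip
{\it 1. The new ingredient.} Both earlier constructions expand the solution to high order, and must meet two solvability conditions at each order. In \cite{MRS} this is done with a two parameter family of profiles, whose parameters obey a nonlinear dynamical system. The low order coefficients of the system are computed, and the system is then integrated and shown to be stable under perturbation. In \cite{HPR} the conditions are written out as explicit linear systems, with the help of a parity argument. The system at order five is degenerate, and its compatibility is deduced from the energy identity.

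That last argument is the closest precedent for ours. We {\it prescribe} the mass and the energy of the approximate solution at every order, and both solvability conditions follow at every order. The induction step is the same from the first order on. No coefficient has to be computed and no resonance occurs.

\medskip
{\it 2. What is borrowed.} Solving backwards from the singularity and passing to a limit goes back to Merle \cite{Me} and Martel \cite{Ma}. The functional $\cI$ of section \ref{sec:energy} is that of \cite{MRS}, which builds on \cite{RS2}. Both \cite{MRS} and \cite{HPR} absorb the loss in the energy estimate by taking the order of approximation large. The plan of comparing the solution directly with an unmodulated approximate solution, with constants independent of that order, is the one followed in \cite{HPR} for the cubic equation. We carry it out at the $H^1$ level for all exponents, including $p<2$. As a result, the modulation lemma, the modulation equations and the two appendices of \cite{MRS} are not needed, and the bootstrap involves one inequality instead of four.

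\medskip
{\it 3. The upper bound.} The virial inequality \eqref{vir} is the one used in \cite{MRS}. Our only change is to test it against a cut off in time, which removes the need to solve a further differential inequality.

\medskip
\noindent{\bf Notations.} For $z,z'\in\C$ let $z\cdot z'=\Re(z\overline{z'})$. Then $f=\nabla F$, and $f'(z)$ is a symmetric $\R$-linear map which depends continuously on $z$. For radial functions we drop the area of the unit sphere and write $\int v=\int_0^\infty v\,r^{N-1}dr$, also in $M$ and $E$. Integrals on the line always carry the symbol $dy$. The two real scalar products are
$$\la v,\tilde v\ra=\int v\cdot\tilde v,\qquad (g,\tilde g)=\int_\R g\cdot\tilde g\,dy.$$
We fix a smooth even function $\zeta_0$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, such that $\zeta_0^p$ is smooth. The usual cut off built from $e^{-1/x}$ has these properties.

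The linearized operator is $Lg=-g''+g-f'(Q)g$. We set
$$Y_1=Q,\qquad Y_2=iQ',\qquad Z_1=\frac2{p-1}Q+yQ',\qquad Z_2=iyQ.$$
A direct computation gives $(Z_1,Y_2)=(Z_2,Y_1)=0$ and
\begin{equation}\label{alg}
LZ_a=-2Y_a,\qquad (Z_1,Y_1)=\frac{5-p}{2(p-1)}(Q,Q),\qquad (Z_2,Y_2)=-\frac12(Q,Q).
\end{equation}
Apart from the Cauchy theory, the proof of Theorem \ref{thm2} quotes only the following classical result of Weinstein \cite{W}, valid for $1<p<5$. The kernel of $L$ is $\mathrm{span}_\R\{iQ,Q'\}$, and $(Lg,g)\gtrsim\|g\|_{H^1}^2$ whenever $(g,Y_a)=(ig,Z_a)=0$ for $a=1,2$. Equivalently, for some $C_0>0$ and all $g\in H^1(\R)$,
\begin{equation}\label{weinstein}
\|g\|_{H^1}^2\lesssim (Lg,g)+C_0\sum_{a=1,2}\big[(g,Y_a)^2+(ig,Z_a)^2\big].
\end{equation}

\subsection{Strategy of the proof}

The small parameter is $h=\lambda/R$, and $\pa_s=\lambda^2\pa_t$ is the derivative in rescaled time.

\medskip
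{\bf step 1} The approximate solution. We impose $R=\lambda^\alpha$ and expand the profile, the speed and the frequency in powers of $h$. Suppose that the error in the equation is $O(h^n)$, and that the mass and the rescaled energy equal $(Q,Q)$ and $0$ up to $O(h^n)$. Since $\pa_s$ gains a power of $h$, their rates of change are $O(h^{n+1})$. But to leading order these rates are the components of the error along $\ker L$. The leading error therefore lies in the range of $L$ and can be removed. We are still free to add multiples of $Z_1$ and $Z_2$, and we use them to correct the mass and the energy at order $n$.

\medskip
{\bf step 2} The comparison. Suppose that a true solution differs from the approximate one by at most $h^k$. Conservation of mass and energy controls two of the four scalar products in \eqref{weinstein}. The other two, and a linearized energy, vary at the relative rate $O(h)$. Since $-h_s\gtrsim h^2$, integration from the singularity gains a factor $1/k$, which improves the bound when $k$ is large.

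\medskip
Section \ref{sec:upper} contains the proof of Theorem \ref{thm1} and is independent of the rest. Step 1 is carried out in section \ref{sec:approx}. The estimates for step 2 are in sections \ref{sec:setup} and \ref{sec:energy}, and Theorem \ref{thm2} is proved in section \ref{sec:end}.

\section{Universal upper bound on the blow up rate}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm1}]
Constants may depend on $u(0)$, so it is enough to treat $t\geq T/2$. Let $d=T-t$ and $R=d^{\frac\alpha{1+\alpha}}$.

\medskip
{\bf step 1} The virial inequality. Let $\chi(r)=\int_0^rx\,\zeta_0(x/R)\,dx$ and $J(\tau)=\int\chi|u(\tau)|^2$, so that $0\le J\lesssim R^2$. The localized virial identity \cite{OT} reads
$$\frac14J''=\int\chi''|u_r|^2-\frac14\int\Delta^2\chi\,|u|^2-\frac{p-1}2\int\Delta\chi\,F(u).$$
Here $\chi''\le1$, $|\Delta^2\chi|\lesssim R^{-2}$, and $\Delta\chi$ is bounded and equals $N$ for $r\le R$. With $2\delta=\frac{N(p-1)}4-1>0$, the conservation laws give
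$$\frac14J''+2\delta\int|u_r|^2\lesssim1+R^{-2}+\int_{r\geq R}|u|^{p+1}.$$
The radial bound $r^{N-1}|u(r)|^2\lesssim\|u\|_{L^2}\|u_r\|_{L^2}$ shows that the last term is $\lesssim(R^{1-N}\|u_r\|_{L^2})^{\frac{p-1}2}$. Young's inequality with exponents $\frac4{p-1}$ and $\frac4{5-p}$, together with $R\lesssim1$ and $\alpha<1$, yields
\begin{equation}\label{vir}
\frac14J''+\delta\int|u_r|^2\lesssim R^{-\frac2\alpha}.
\end{equation}

{\bf step 2} A cut off in time. For $t<T'<T$ let $\theta(\tau)=(T'-\tau)\zeta_0(\frac{T-\tau}d)$. On $[T-2d,T']$ we have $0\le\theta\le2d$ and $|\theta''|\lesssim d^{-1}$, and two integrations by parts give
$$\int_{T-2d}^{T'}\theta J''d\tau=J(T')+\int_{T-2d}^{T'}\theta''J\,d\tau=O(R^2).$$
Integrating \eqref{vir} against $\theta$, we obtain
$$\int_t^{T'}(T'-\tau)\|\nabla u(\tau)\|_{L^2}^2d\tau\lesssim R^2+d^2R^{-\frac2\alpha}=2d^{\frac{2\alpha}{1+\alpha}}.$$
It remains to let $T'\uparrow T$.
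\end{proof}

\section{The approximate solution}\label{sec:approx}

\subsection{The ansatz}

Let $\cY$ be the space of smooth functions $\R\to\C$ whose derivative of each order $j\geq0$ is $O((1+|y|)^{C_j}Q)$ for some $C_j$. An {\it ansatz} is a triple of polynomials in $h$,
$$w=Q+\sum_{j\geq1}h^jw_j(y),\qquad c=\beta+\sum_{j\geq1}h^jc_j,\qquad \omega=1+\beta^2+\sum_{j\geq1}h^j\omega_j,$$
with $w_j\in\cY$ and $c_j,\omega_j\in\R$. It determines the geometrical parameters for small $t<0$ through
\begin{equation}\label{param}
|t|=\int_0^{\lambda}\frac{\alpha x^\alpha\,dx}{2c(x^{1-\alpha})},\qquad R=\lambda^\alpha,\qquad h=\frac\lambda R=\lambda^{1-\alpha},\qquad \gamma_t=\frac{\omega(h)}{\lambda^2}.
\end{equation}
With $\pa_s=\lambda^2\pa_t$, these definitions give
\begin{equation}\label{rates}
\frac{R_s}\lambda=-2c,\qquad \frac{\lambda_s}\lambda=-\frac{2c}\alpha h,\qquad h_s=-\frac{2c}\alpha(1-\alpha)h^2,\qquad\gamma_s=\omega.
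\end{equation}
To a function $g(h,y)$ we associate the radial function
$$g^\sharp(t,r)=\lambda^{-\frac2{p-1}}e^{i\gamma-i\beta y}g(h,y),\qquad y=\frac{r-R}\lambda.$$
The value of $\alpha$ is the one for which $\lambda^{1-\frac4{p-1}}R^{N-1}=1$. Hence
$$\la g^\sharp,\tilde g^\sharp\ra=(g,\mu\tilde g),\qquad \mu=(1+hy)_+^{N-1}.$$
We have $\lambda^2f(g^\sharp)=f(g)^\sharp$, and the chain rule gives
$$\lambda\pa_rg^\sharp=(Dg)^\sharp,\qquad \pa_sg^\sharp=(Sg)^\sharp,\qquad (i\pa_s+\lambda^2\Delta)g^\sharp=(Ag)^\sharp,$$
where $D=\pa_y-i\beta$ and
\begin{align*}
S&=i\omega+2cD+\frac{2c}\alpha h\Big(\frac2{p-1}+yD-(1-\alpha)h\pa_h\Big),\\
A&=iS+D^2+\frac{(N-1)h}{1+hy}D.
\end{align*}
At $h=0$ these operators reduce to $S_0=i(1+\beta^2)+2\beta D$ and $A_0=\pa_y^2-1$. In particular $A_0+f'(Q)=-L$, and the equation for $Q$ reads
\begin{equation}\label{ystar}
-D^2Q-f(Q)=iS_0Q=(\beta^2-1)Y_1+2\beta Y_2=:Y_*.
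\end{equation}

We cut off the profile at a logarithmic distance from the ring:
$$\ell=(\log h)^2,\qquad\zeta=\zeta_0(y/\ell),\qquad W=\zeta w,\qquad U=W^\sharp.$$
For small $h$, the function $U$ is smooth and compactly supported in $r>0$. It satisfies
\begin{equation}\label{eqU}
iU_s+\lambda^2\big(\Delta U+f(U)\big)=\Psi^\sharp,\qquad \Psi=AW+f(W).
\end{equation}
Its mass $M(U)=m(h)$ and its rescaled energy $\lambda^2E(U)=e(h)$ are given by
$$m(h)=\int_\R|W|^2\mu\,dy,\qquad e(h)=\int_\R\Big(\frac12|DW|^2-F(W)\Big)\mu\,dy.$$

\subsection{Two elementary lemmas}

We measure profiles in the Banach space $B$ of $\mathcal C^1$ functions on $\R$ for which
$$\|g\|_B=\sup_\R\,Q^{-\frac1p}\big(|g|+|g'|\big)<+\infty.$$
The first lemma justifies formal expansions in $h$, even when $f$ is not smooth at $0$.

\begin{Lemma}[Expansion at $h=0$]\label{lem:smooth}
Fix an ansatz and $Z\in\cY$. For $h_0$ small, the functions
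$$W,\quad DW,\quad SW,\quad \Psi,\quad\zeta Z,\quad(A+f'(W))(\zeta Z)$$
extend to elements of $\mathcal C^\infty([0,h_0],B)$, and $m,e$ extend to elements of $\mathcal C^\infty([0,h_0])$. Their Taylor coefficients at $h=0$ are found by replacing $\zeta$ with $1$ and expanding at fixed $y$, under the integral sign for $m$ and $e$. Those of $\Psi$ belong to $\cY$.
\end{Lemma}

\begin{proof}
Since $Q'/Q=-\tanh(\frac{p-1}2y)$, all derivatives of $w_j/Q$ grow at most polynomially. Also $h\ell^C\to0$ for every $C$. So for $h_0$ small,
\begin{equation}\label{close}
|w/Q-1|\le\tfrac12\quad\text{and}\quad|hy|\le\tfrac14\qquad\text{when }h\le h_0,\ |y|\le2\ell,
\end{equation}
where $\ell=+\infty$ if $h=0$. Call a smooth function $g(h,y)$ on this region {\it tame} if it and each of its derivatives in $(h,y)$ are $O((1+|y|)^CQ)$, with $C$ depending on the derivative. As $f$ is smooth away from $0$, the function $f(w)=Q^pf(w/Q)$ is tame, and so are $F(w)$ and $f'(w)Z$. Hence each function in the list, and each integrand of $m$ and $e$, is a finite sum of terms of two kinds: terms $\zeta^\nu g$ with $g$ tame and $\nu\in\{1,2,p,p+1\}$, and tame functions multiplied by cut off factors of which at least one is a derivative of $\zeta$.

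The function $1-\zeta^\nu$ and each of its derivatives vanish for $|y|\le\ell$ and are $O(h^{-C})$. For $|y|\geq\ell$, the weight $(1+|y|)^CQ^{1-\frac1p}$ is $O(h^n)$ for every $n$. Terms of the second kind thus tend to $0$ in $B$ with all their $h$ derivatives. For the first kind, the same remark and the mean value theorem give
$$\|\pa_h^j(\zeta^\nu g)-(\pa_h^jg)(0,\cdot)\|_B=O(h)\quad\text{for every }j\geq0.$$
So all $h$ derivatives converge in $B$ to the stated limits, which lie in $\cY$. Finally, integration in $y$ is a bounded linear form on $B$.
\end{proof}

\begin{Lemma}[Inversion of $L$]\label{lem:inv}
If $\Phi\in\cY$ is orthogonal to $iQ$ and $Q'$, then $\Phi=Lg$ for some $g\in\cY$.
\end{Lemma}

\begin{proof}
The Fredholm alternative gives a solution $g\in H^2(\R)$. It is bounded and satisfies $g=\frac12e^{-|\cdot|}*(\Phi+f'(Q)g)$. Recall that $Q$ is comparable to $e^{-|y|}$. If $|g|\lesssim(1+|y|)^Ce^{-\nu|y|}$ with $0\le\nu\le1$, the formula gives a bound of the same type with $\nu$ replaced by $\min(1,\nu+p-1)$. We reach $\nu=1$ in finitely many steps. Differentiating the kernel then bounds $g'$, and the equation bounds the higher derivatives.
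\end{proof}

\subsection{Construction to all orders}

\begin{Prop}[Approximate solution]\label{prop:approx}
There is a sequence $(w_j,c_j,\omega_j)_{j\geq1}$ such that, for every $n\geq1$, the ansatz formed with the terms $j<n$ satisfies
\begin{equation}\label{ind}
\|\Psi\|_B+|m(h)-m(0)|+|e(h)|=O(h^n)\quad\text{as }h\to0.
\end{equation}
\end{Prop}

\begin{proof}
We argue by induction on $n$, using Lemma \ref{lem:smooth} throughout.

\medskip
{\bf step 1} The case $n=1$. At $h=0$ we have $\Psi=Q''-Q+Q^p=0$. The identities $Q'^2=Q^2-2F(Q)$ and $(Q',Q')+(Q,Q)=(p+1)\int_\R F(Q)dy$ give $\int_\R F(Q)dy=\frac2{p+3}(Q,Q)$. By the choice of $\beta$,
$$2e(0)=\Big(1+\beta^2-\frac8{p+3}\Big)(Q,Q)=0.$$

{\bf step 2} Solvability. Assume \eqref{ind}, and let $\Psi_n$, $m_n$, $e_n$ be the coefficients of $h^n$ in $\Psi$, $m$, $e$. The scalar products of \eqref{eqU} with $iU$ and with $U_s$ are the mass and energy identities
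\begin{align*}
(\Psi,i\mu W)&=\tfrac12\pa_sM(U)=\tfrac12h_sm'(h),\\
(\Psi,\mu SW)&=-\lambda^2\pa_sE(U)=2\frac{\lambda_s}\lambda e(h)-h_se'(h).
\end{align*}
Since $m$ and $e$ are smooth, \eqref{ind} implies $m',e'=O(h^{n-1})$. By \eqref{rates}, both right hand sides are $O(h^{n+1})$. Hence $\Psi_n$ is orthogonal to $iQ$ and to $S_0Q=i(1-\beta^2)Q+2\beta Q'$, and therefore to $Q'$. Lemma \ref{lem:inv} provides $g\in\cY$ with $Lg=\Psi_n$.

\medskip
{\bf step 3} Correction. Add $h^n(w_n,c_n,\omega_n)$ to the ansatz. The coefficients of order less than $n$ in $\Psi$, $m$, $e$ do not change. Using $iDQ=\beta Y_1+Y_2$ and \eqref{ystar}, those of order $n$ become
$$\Psi_n-Lw_n+(2\beta c_n-\omega_n)Y_1+2c_nY_2,\qquad m_n+2(w_n,Y_1),\qquad e_n+(w_n,Y_*).$$
Take $w_n=g+x_1Z_1+x_2Z_2$ with $x_1,x_2\in\R$. By \eqref{alg} we can choose $x_1$ to cancel the second expression, and then, since $\beta\neq0$, choose $x_2$ to cancel the third. Now $\Psi_n-Lw_n=2x_1Y_1+2x_2Y_2$, so the first expression vanishes for $c_n=-x_2$ and $\omega_n=2x_1+2\beta c_n$. This is \eqref{ind} at order $n+1$.
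\end{proof}

\section{Setting up the analysis}\label{sec:setup}

\subsection{The bootstrap}

Let $k>\frac2{1-\alpha}$ be an integer, to be chosen in section \ref{sec:end}. Thus $h^k/\lambda^2$ is a positive power of $h$. We use the ansatz of Proposition \ref{prop:approx} with $n=k+2$.

\medskip
\noindent{\it Convention.} From now on, the constants in $\lesssim$ and $O(\cdot)$ are {\it independent of $k$} and of the time $\tau$ introduced below. All estimates are asserted for $h\le h_0(k)$, with $h_0(k)$ small. The notation $o(\cdot)$ refers to $h\to0$ at fixed $k$, uniformly in $\tau$.

\medskip
With this convention, \eqref{rates} gives $|\lambda_s|\lesssim h\lambda$ and $-h_s\gtrsim h^2$, and \eqref{ind} gives
\begin{equation}\label{err}
\|\Psi\|_B+|m(h)-m(0)|+|e(h)|\le h^{k+1}.
\end{equation}
Moreover, for $a=1,2$,
\begin{equation}\label{first}
\begin{split}
\|W-\zeta Y_1\|_B&+\|iSW-\zeta Y_*\|_B+\|SW-S_0W\|_B\\
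&+\|(A+f'(W))(\zeta Z_a)-2\zeta Y_a\|_B\lesssim h.
\end{split}
\end{equation}
Indeed, these four functions are smooth in $h$ by Lemma \ref{lem:smooth}, and vanish at $h=0$ by \eqref{ystar} and \eqref{alg}. Their first derivatives at $h=0$ involve only $(w_1,c_1,\omega_1)$, which does not depend on $k$.

We use the norm $\|v\|_\lambda^2=\int(|v|^2+\lambda^2|v_r|^2)$, for which $\|g^\sharp\|_\lambda\lesssim\|g\|_B$.

\begin{Prop}[Uniform backward estimate]\label{prop:boot}
If $k$ is large enough, there is $t_0<0$ with the following property. For every $\tau\in(t_0,0)$, the solution of \eqref{nls} with $u(\tau)=U(\tau)$ exists on $[t_0,\tau]$ and satisfies $\|u-U\|_\lambda\le h^k$ there.
\end{Prop}

Let $u$ be this solution, and write $u-U=\e=\eta^\sharp$. In the rest of this section and in the next one, we work on an interval $[t_1,\tau]$ on which $u$ exists and
\begin{equation}\label{boot}
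\|\e\|_\lambda\le h^k.
\end{equation}
Since $U(\tau)\in H^2$, we have $\e\in\mathcal C_tH^2\cap\mathcal C^1_tL^2$. Together with $H^2\subset L^{2p}$, this justifies the differentiations below. Set
\begin{gather*}
K=\lambda^2\big[F(U+\e)-F(U)-f(U)\cdot\e\big],\\
G=\lambda^2\big[f(U+\e)-f(U)\big],\qquad \cN=G-\lambda^2f'(U)\e.
\end{gather*}
By \eqref{eqU}, the equation for $\e$ is
\begin{equation}\label{eqe}
i\e_s=-\lambda^2\Delta\e-G-\Psi^\sharp.
\end{equation}

\subsection{Nonlinear terms}

We call the region $|y|\le2\ell$ the {\it core}. It contains the supports of $W$ and $\Psi$, and $\mu=1+o(1)$ on it.

\begin{Lemma}[Nonlinear bounds]\label{lem:nl}
On the core, $|\eta|\lesssim h^k$ and $|G|\lesssim|\e|$. Moreover,
\begin{equation}\label{nl1}
\lambda^2\int|\e|^{p+1}=o(h^{2k}),\qquad \int\big(|K|+|G||\e|\big)\lesssim h^{2k},
\end{equation}
and for every $g\in B$ supported in the core,
\begin{equation}\label{nl2}
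|\la\cN,g^\sharp\ra|\lesssim h^{2k}\|g\|_B.
\end{equation}
\end{Lemma}

\begin{proof}
The bound on $\eta$ is the one dimensional Sobolev inequality. The bound on $G=(f(W+\eta)-f(W))^\sharp$ follows because $f$ is locally Lipschitz. Since $s_c<1$, the Sobolev inequality in $\R^N$ gives
$$\lambda^2\int|\e|^{p+1}\lesssim\lambda^2(h^k/\lambda)^{p+1}=h^{2k}(h^k/\lambda)^{p-1}=o(h^{2k}).$$
As $\lambda^2|U|^{p-1}\lesssim1$, we have $|K|+|G||\e|\lesssim|\e|^2+\lambda^2|\e|^{p+1}$, and \eqref{nl1} follows.

For $|y|\le\ell$ we claim that
$$|f(W+\eta)-f(W)-f'(W)\eta|\lesssim(1+Q^{p-2})|\eta|^2.$$
If $p\geq2$, this holds because $f'$ is locally Lipschitz. If $p<2$, it follows by homogeneity from the bound $|f(1+z)-f(1)-f'(1)z|\lesssim|z|^2$ on $\C$, since $|W|\geq Q/2$ by \eqref{close}. As $p-2+\frac1p\geq0$, we have $(1+Q^{p-2})|g|\lesssim\|g\|_B$, so this region contributes $O(h^{2k}\|g\|_B)$ to \eqref{nl2}. On the rest of the core, the left hand side of the claim is bounded, and $\int_{|y|\geq\ell}|g|\,dy\le h^{2k}\|g\|_B$.
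\end{proof}

\subsection{The four scalar products}

The counterparts of the scalar products in \eqref{weinstein} are
$$\rho_a=\la\e,(\zeta Y_a)^\sharp\ra,\qquad\sigma_a=\la i\e,(\zeta Z_a)^\sharp\ra,\qquad a=1,2.$$
We also set $\cE=\int(\frac12\lambda^2|\e_r|^2-K)$, which is $O(h^{2k})$ by \eqref{nl1}.

\begin{Lemma}[Control of the scalar products]\label{lem:proj}
For $a=1,2$, we have $|\rho_a|+|\pa_s\sigma_a|\lesssim h^{k+1}$.
\end{Lemma}

\begin{proof}
Expanding around $U$ and using \eqref{eqU}, we find
\begin{align*}
M(u)-M(U)&=2\la\e,W^\sharp\ra+\int|\e|^2,\\
\lambda^2\big(E(u)-E(U)\big)&=\la\e,(iSW-\Psi)^\sharp\ra+\cE.
\end{align*}
The mass and the energy of $u(t)$ are those of $U(\tau)$. Since $h^{k+1}$ and $h^{k+1}/\lambda^2$ decrease in time, \eqref{err} shows that both left hand sides are $O(h^{k+1})$. By \eqref{err}, \eqref{first} and \eqref{boot}, the right hand sides equal $2\rho_1$ and $(\beta^2-1)\rho_1+2\beta\rho_2$ up to $O(h^{k+1})$. This bounds $\rho_1$ and $\rho_2$. Next, \eqref{eqe} gives
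$$\pa_s\sigma_a=-\big\la\e,\big[(A+f'(W))(\zeta Z_a)\big]^\sharp\big\ra-\la\cN+\Psi^\sharp,(\zeta Z_a)^\sharp\ra.$$
By \eqref{err}, \eqref{first} and \eqref{nl2}, this equals $-2\rho_a+O(h^{k+1})$.
\end{proof}

\section{The energy estimate}\label{sec:energy}

Let $\phi(t,r)=\zeta_0(4(r/R-1))$, which equals $1$ on the core by \eqref{close}. Following \cite{MRS}, we combine the energy, the mass and a localized radial momentum:
$$\cI=\cE+\frac{1+\beta^2}2\int|\e|^2+\beta\cP,\qquad \cP=\lambda\int\phi\,\e_r\cdot i\e.$$

\subsection{Time derivative of $\cI$}

\begin{Lemma}[Almost conservation]\label{lem:dI}
We have $|\cI_s|\lesssim h^{2k+1}$.
\end{Lemma}

\begin{proof}
We write $\equiv$ for equality up to $O(h^{2k+1})$. The function $\psi=\phi_r+\frac{N-1}r\phi$ is supported where $r$ is comparable to $R$, and
\begin{equation}\label{slow}
|\lambda_s/\lambda|+|\phi_s|+\lambda|\phi_r|+\lambda|\psi|+\lambda^2|\psi_r|\lesssim h.
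\end{equation}
So the terms in which $\pa_s$ falls on $\phi$ or on an explicit factor $\lambda$ are $\equiv0$. As a function of $(\e,U)$, the density $K$ has gradient $(G,\cN)$ and is invariant under a common rotation of the phases. Therefore
\begin{equation}\label{chain}
K_r=G\cdot\e_r+\cN\cdot U_r,\qquad 0=G\cdot i\e+\cN\cdot iU.
\end{equation}

{\bf step 1} Energy and mass. By the chain rule and \eqref{eqe},
$$\cE_s\equiv-\la\lambda^2\Delta\e+G,\e_s\ra-\la\cN,U_s\ra=-\la\lambda^2\Delta\e+G,i\Psi^\sharp\ra-\la\cN,U_s\ra.$$
The term containing $\Psi$ is $O(\|\e\|_\lambda\|\Psi^\sharp\|_\lambda)$, since $|G|\lesssim|\e|$ on the core. Hence $\cE_s\equiv-\la\cN,U_s\ra$. Similarly, by \eqref{eqe} and \eqref{chain},
$$\frac12\pa_s\int|\e|^2=-\la G+\Psi^\sharp,i\e\ra\equiv\la\cN,iU\ra.$$

{\bf step 2} Momentum. An integration by parts gives $\cP_s\equiv\lambda\la i\e_s,2\phi\e_r+\psi\e\ra$. We insert \eqref{eqe}. The contribution of $\Psi^\sharp$ is $\equiv0$. For the other two terms we integrate by parts, using \eqref{chain} in the second:
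\begin{align*}
-\lambda^3\la\Delta\e,2\phi\e_r+\psi\e\ra&=\lambda^3\int\big(2\phi_r|\e_r|^2+\psi_r\,\e\cdot\e_r\big),\\
-\lambda\la G,2\phi\e_r+\psi\e\ra&=2\lambda\la\cN,U_r\ra+\lambda\int\psi\,(2K-G\cdot\e).
\end{align*}
The two integrals are $\equiv0$ by \eqref{slow}, \eqref{boot} and \eqref{nl1}. Hence $\cP_s\equiv2\lambda\la\cN,U_r\ra$.

\medskip
{\bf step 3} Conclusion. Adding the three contributions, we obtain
$$\cI_s\equiv-\big\la\cN,U_s-i(1+\beta^2)U-2\beta\lambda U_r\big\ra=-\big\la\cN,(SW-S_0W)^\sharp\big\ra.$$
This is $O(h^{2k+1})$ by \eqref{first} and \eqref{nl2}.
\end{proof}

\subsection{Coercivity of $\cI$}

\begin{Lemma}[Coercivity]\label{lem:coer}
We have $\|\e\|_\lambda^2\lesssim|\cI|+\sum_a(\rho_a^2+\sigma_a^2)+o(h^{2k})$.
\end{Lemma}

\begin{proof}
In the variable $y$ we have $2\cI=\int_\R q\mu\,dy-2\int K$, where
$$q=|D\eta|^2+(1+\beta^2)|\eta|^2+2\beta\phi\,D\eta\cdot i\eta\geq(1-\beta)\big(|D\eta|^2+|\eta|^2\big).$$
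Thus $\|\e\|_\lambda^2\lesssim\int_\R q\mu\,dy$. On the core $q=|\eta_y|^2+|\eta|^2$, $\mu=1+o(1)$ and $\zeta_y=o(1)$. With $g=\zeta\eta\in H^1(\R)$, it follows that
\begin{equation}\label{split}
\int_\R q\mu\,dy=\|g\|_{H^1}^2+\int_\R(1-\zeta^2)q\mu\,dy+o(h^{2k}).
\end{equation}
Outside the core $K=\lambda^2F(\e)$, whose integral is $o(h^{2k})$ by \eqref{nl1}. On the core, $W+\theta\eta-Q=o(1)$ uniformly for $0\le\theta\le1$. By continuity of $f'$ and the decay of $Q$, we get $f'(W+\theta\eta)=\zeta^2f'(Q)+o(1)$ there. Taylor's formula then gives $2\int K=(f'(Q)g,g)+o(h^{2k})$, so that
$$2\cI=(Lg,g)+\int_\R(1-\zeta^2)q\mu\,dy+o(h^{2k}).$$
Finally, $(g,Y_a)=\rho_a+o(h^k)$ and $(ig,Z_a)=\sigma_a+o(h^k)$. Since $(1-\zeta^2)q\geq0$, the lemma follows by applying \eqref{weinstein} to $g$ in \eqref{split}.
\end{proof}

\section{Existence of ring solutions}\label{sec:end}

\subsection{Closing the bootstrap}

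\begin{proof}[Proof of Proposition \ref{prop:boot}]
Assume \eqref{boot} on $[t_1,\tau]$. Since $-h_s\gtrsim h^2$, Lemmas \ref{lem:proj} and \ref{lem:dI} give $|d\sigma_a/dh|\lesssim h^{k-1}$ and $|d\cI/dh|\lesssim h^{2k-1}$. Both $\sigma_a$ and $\cI$ vanish at time $\tau$, where $h$ is smallest. Hence on $[t_1,\tau]$,
$$|\sigma_a|\lesssim\frac{h^k}k,\qquad|\cI|\lesssim\frac{h^{2k}}k.$$
Lemma \ref{lem:coer} and the bound on $\rho_a$ now give
$$\|\e\|_\lambda^2\le\Big(\frac Ck+o(1)\Big)h^{2k},$$
with $C$ independent of $k$ and $\tau$. We fix $k>\max(8C,\frac2{1-\alpha})$. We then fix $t_0<0$ so close to $0$ that $h\le h_0(k)$ and the term $o(1)$ is at most $\frac18$ for $t\geq t_0$. Whenever $t_1\geq t_0$, the bound \eqref{boot} on $[t_1,\tau]$ thus improves to $\|\e\|_\lambda\le\frac12h^k$. Since $\e(\tau)=0$, and since \eqref{boot} keeps the $H^1$ norm of $u$ bounded, a continuity argument extends the solution and the estimate to $[t_0,\tau]$.
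\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
{\bf step 1} Passing to the limit. Let $\tau_n\uparrow0$, and let $u_n$ be the corresponding solutions from Proposition \ref{prop:boot}. On each compact subinterval of $[t_0,0)$ they are bounded in $L^\infty_tH^1$ for $n$ large, and by the equation also in $W^{1,\infty}_tH^{-1}$. By the Ascoli theorem and a diagonal extraction, we may assume that $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t\in[t_0,0)$. The limit is radial and obeys the same local bounds. The convergence is strong in $L^p_{loc}(\R^N)$ for each $t$, so $u$ solves \eqref{nls}. By uniqueness and the continuation criterion, $u\in\mathcal C([t_0,0),H^1)$. Weak lower semicontinuity gives $\|u-U\|_\lambda\le h^k$. Since $\|W-Q\|_B\lesssim h$, we conclude that
\begin{equation}\label{final}
\|u(t)-Q^\sharp(t)\|_\lambda\lesssim h(t)\to0\quad\text{as }t\uparrow0.
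\end{equation}

{\bf step 2} Asymptotics. The bound \eqref{final} contains \eqref{conv}. By \eqref{param}, $\kappa|t|\sim\lambda^{1+\alpha}$, which gives the laws for $\lambda$ and $R=\lambda^\alpha$. By \eqref{rates},
$$\frac{d\gamma}{dh}=-\frac{\alpha\,\omega(h)}{2(1-\alpha)c(h)h^2},\qquad\text{so that}\qquad\gamma\sim\frac{\alpha(1+\beta^2)}{2\beta(1-\alpha)}\,\frac1h.$$
Since $h=\lambda^{1-\alpha}$, this completes \eqref{laws}. Finally,
$$\lambda^2\int|\pa_rQ^\sharp|^2=(DQ,\mu DQ)\to(DQ,DQ)>0.$$
By \eqref{final}, $\lambda\|\nabla u\|_{L^2}$ therefore tends to a positive constant which depends only on $N$ and $p$. This proves \eqref{speed}, and $u$ blows up at $t=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} T. Cazenave, {\it Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{DZR} L. M. Degtyarev, V. E. Zakharov, L. I. Rudakov, Two examples of Langmuir wave collapse, Sov. Phys. JETP 41 (1975), 57--61.

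\bibitem{FGW} G. Fibich, N. Gavish, X.-P. Wang, Singular ring solutions of critical and supercritical nonlinear Schr\"odinger equations, Physica D 231 (2007), 55--86.

\bibitem{GV} J. Ginibre, G. Velo, On a class of nonlinear Schr\"odinger equations. I. The Cauchy problem, general case, J. Funct. Anal. 32 (1979), 1--32.

\bibitem{HPR} J. Holmer, G. Perelman, S. Roudenko, A solution to the focusing 3d NLS that blows up on a contracting sphere, Trans. Amer. Math. Soc. 367 (2015), 3847--3872; arXiv:1212.6236.

\bibitem{HR} J. Holmer, S. Roudenko, On blow-up solutions to the 3D cubic nonlinear Schr\"odinger equation, Appl. Math. Res. Express (2007); arXiv:math/0703233.

\bibitem{K} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{Ma} Y. Martel, Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg-de Vries equations, Amer. J. Math. 127 (2005), 1103--1140.

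\bibitem{Me} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, Comm. Math. Phys. 129 (1990), 223--240.

\bibitem{MRS} F. Merle, P. Rapha\"el, J. Szeftel, On collapsing ring blow-up solutions to the mass supercritical nonlinear Schr\"odinger equation, Duke Math. J. 163 (2014), 369--431; arXiv:1202.5218.

\bibitem{OT} T. Ogawa, Y. Tsutsumi, Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation, J. Differential Equations 92 (1991), 317--330.

\bibitem{R} P. Rapha\"el, Existence and stability of a solution blowing up on a sphere for an $L^2$-supercritical nonlinear Schr\"odinger equation, Duke Math. J. 134 (2006), 199--258.

\bibitem{RS1} P. Rapha\"el, J. Szeftel, Standing ring blow up solutions to the $N$-dimensional quintic nonlinear Schr\"odinger equation, Comm. Math. Phys. 290 (2009), 973--996.

\bibitem{RS2} P. Rapha\"el, J. Szeftel, Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS, J. Amer. Math. Soc. 24 (2011), 471--546.

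\bibitem{W} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{Z} Y. Zhao, Construction of ring blow-up solutions for radial nonlinear Schr\"odinger equation in dimension 3, arXiv:2612.28064.

\end{thebibliography}

\end{document}
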